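\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\jpsi}{J/\psi}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title[How clean are the golden modes?]{How Clean Are the Golden Modes?\\
An Inclusive Bound on the Penguin Shifts of $\sin 2\beta$ and $\delta\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the penguin-to-tree ratio of an exclusive $B\to\jpsi$ decay by an
inclusive rate. The inequality is exact. We evaluate it at leading order in
inclusive NRQCD factorization, with no input from $SU(3)$ control modes, form
factors or colour-octet matrix elements. The shift of $2\beta$ in
$B_d\to\jpsi K_S$ then lies between $-6.5$ and $+3.4$~mrad, compared with the
best previous QCD bound of $\pm 11.9$~mrad. The ranges for the three
transversity amplitudes of $B_s\to\jpsi\phi$ shrink by factors of 1.8 to 2.6.
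\end{abstract}

\section{\bf Introduction}

In the Standard Model (SM) all CP violation in flavour-changing quark decays
comes from one phase of the Cabibbo--Kobayashi--Maskawa (CKM) matrix. The
sharpest tests of this picture use the interference between mixing and decay of
neutral $B$ mesons. The asymmetry in $B_d\to\jpsi K_S$ gives the angle $\beta$,
and the angular distribution of $B_s\to\jpsi\phi$ gives the small angle
$\delta\gamma$, now usually called $\beta_s$. The Durham working group
report~\cite{durham} presented the first $B$-factory values of $\sin2\beta$ and
discussed the transversity analyses of $\jpsi\phi$ and $\jpsi K^*$. It also
showed that the $B_d$ width difference changes $\sin2\beta$ at the level of
0.5\%. Each of these decays was taken there to have a single weak phase.

The width difference can be included in a fit. The second weak phase, carried by
the penguin amplitude, is harder to deal with, because its coefficient is an
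unknown hadronic matrix element. The phase $2\beta$ is now known to about
$1^\circ$~\cite{dfm} and the measurements continue~\cite{belle2,cms}, so a
quantitative limit on this term is needed.

Two methods give such limits at present. The first takes the penguin amplitude
from $b\to c\bar cd$ control modes using flavour $SU(3)$~\cite{su3,dfm}. In this
way LHCb has recently obtained a shift of $5.0\pm4.6$~mrad for the $B_s$ phase,
and finds that $SU(3)$ breaking may exceed this error~\cite{lhcb}. The second is
the operator product expansion of Frings, Nierste and Wiebusch
(FNW)~\cite{fnw}. It limits the shift to $0.68^\circ$ in $\jpsi K_S$ and to
$0.97^\circ$--$1.22^\circ$ in $\jpsi\phi$. These are the best QCD bounds on the
complete penguin amplitude that we know of. They rest on a range for the
colour-octet matrix elements which is assigned by $1/N_c$ counting. Smaller
numbers have been quoted for the up-quark loop alone~\cite{boos}, for
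rescattering from charmless states~\cite{gr}, and in a particular factorization
scheme for the exclusive decay~\cite{lm}.

Here we follow a third route. Charmonium final states are strongly concentrated
in a few channels: $\jpsi K$ alone supplies about 40\% or more of all direct $\jpsi$
production with its quantum numbers. The penguin-to-tree ratio of such a channel
cannot stray far from the inclusive one, which is controlled by short-distance
physics. The idea of limiting one channel by an inclusive sum is familiar from
the sum rules for $B\to D^*\ell\nu$~\cite{bsuv}, and direct CP violation in
inclusive $\jpsi$ production was studied in~\cite{soares}. We are not aware of an
earlier use of the inclusive rate to bound the exclusive phase shifts.

In Section 2 we define the shifts. Section 3 contains the exact inequalities, and
Section 4 the calculation of the inclusive rate which enters them. In Section 5 we
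give the numerical results, test their stability and compare them with earlier
work. Section 6 describes an experimental test, and Section 7 concludes.

\section{\bf What do the golden modes measure?}

With $\lambda_p=V_{pb}V_{ps}^*$ the effective Hamiltonian is
\begin{equation}
\fl {\cal H}=\frac{G_F}{\sqrt2}\,(\lambda_cH_c+\lambda_uH_u),\qquad
H_p=C_1Q_1^p+C_2Q_2^p+\sum_{i=3}^{10}C_iQ_i+C_{8g}Q_{8g}.
\end{equation}
We use the operator basis of~\cite{bbns}, in which
$Q_1^p=(\bar pb)_{V-A}(\bar sp)_{V-A}$. Let $f$ be $\jpsi\bar K^0$, or one
transversity state of $\jpsi\bar K^{*0}$ or $\jpsi\phi$. We define
\begin{equation}
r_f=\frac{\langle f|H_u|\bar B\rangle}{\langle f|H_c|\bar B\rangle},
\qquad \frac{\lambda_u}{\lambda_c}=\epsilon\,e^{-i\gamma}.
\end{equation}
When $f$ is observed in a CP eigenstate with eigenvalue $\eta_f$, the asymmetry
between initial $\bar B$ and $B$ mesons is
\begin{equation}
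\fl a_{CP}(t)=\frac{-\eta_f\sqrt{1-C_f^2}\,\sin(\phi+\Delta\phi_f)\sin\Delta m t-C_f\cos\Delta m t}
{\cosh(\Delta\Gamma t/2)-\eta_f\sqrt{1-C_f^2}\,\cos(\phi+\Delta\phi_f)\sinh(\Delta\Gamma t/2)} .
\label{asym}
\end{equation}
Here $\Delta\Gamma=\Gamma_L-\Gamma_H$, and in the SM $\phi_d=2\beta$ and
$\phi_s=-2\delta\gamma$. The denominator contains the width effect
of~\cite{durham} to all orders. CP violation in $K$ and $B$ mixing gives separate,
known corrections~\cite{gkl}, which we leave aside.

The penguin enters through the ratio
$(1+\epsilon e^{i\gamma}r_f)/(1+\epsilon e^{-i\gamma}r_f)$. Its phase and modulus
give
\begin{equation}
\fl \Delta\phi_f=2\epsilon\sin\gamma\;\re r_f,\qquad
C_f=-2\epsilon\sin\gamma\;\im r_f,\qquad
2\epsilon\sin\gamma\simeq2\delta\gamma\simeq0.038 .
\label{shift}
\end{equation}
The omitted terms are of order $|\epsilon r_f|^2$, which is below $10^{-4}$ in the
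ranges found here. Our task is therefore to confine the complex number $r_f$.

\section{\bf What can we learn from the inclusive decay?}

\subsection{\bf The basic inequality}

Consider all final states $\jpsi X$ of a $b\to s$ transition in which the $\jpsi$
is produced directly, that is, not from the decay of a narrow charmonium state.
These states have total angular momentum zero. We divide them into four orthogonal
sectors $\sigma=(h,\pm)$. The label $h=L,T$ says whether the $\jpsi$ is
longitudinal or transverse in the $B$ rest frame, and $\pm$ is the parity of the
whole final state. The state $\jpsi K$ belongs to $(L,-)$. The transversity states
$0$, $\parallel$ and $\perp$ belong to $(L,+)$, $(T,+)$ and $(T,-)$.

Let $\Pi_\sigma$ project on the sector which contains $f$, and put
\begin{equation}
|T\rangle=\Pi_\sigma H_c|\bar B\rangle,\qquad |P\rangle=\Pi_\sigma H_u|\bar B\rangle .
\end{equation}
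Both vectors are given the same normalization, chosen so that
$\Gamma_\sigma=\langle T|T\rangle$ is the width into the sector. The channel $f$ is
a unit vector, with partial width $\Gamma_f=|\langle f|T\rangle|^2$.\footnote{For a
resonance one takes $|f\rangle$ along the projection of $|T\rangle$ on the mass
window. Then $r_f$ is the rate-weighted average over the line shape. The effect of
$\lambda_u$ on the CP-averaged widths is below 1\% and is ignored.}

For any complex number $z$ we have
$\langle f|P-zT\rangle=(r_f-z)\langle f|T\rangle$. The Cauchy--Schwarz inequality
gives
\begin{equation}
\Gamma_f\,|r_f-z|^2\le K_\sigma(z)\equiv\|P-zT\|^2 .
\label{basic}
\end{equation}
The right-hand side is the inclusive width that the Hamiltonian $H_u-zH_c$ would
produce. Nothing has been assumed about the exclusive amplitude, so
(\ref{basic}) includes final-state interactions of any strength. We shall choose
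$z$ to cancel as much of $H_u$ as possible.

\subsection{\bf Orthogonal production channels}

Suppose that $|T\rangle=\sum_n|T_n\rangle$, with mutually orthogonal terms. Define
$\zeta_n=\langle f|T_n\rangle/\langle f|T\rangle$, so that $\sum_n\zeta_n=1$.
Choose phases $\theta_n$ which make every $e^{i\theta_n}\langle f|T_n\rangle$
non-negative. The vector $\sum_ne^{i\theta_n}|T_n\rangle$ has the same norm as
$|T\rangle$, and its product with $\langle f|$ gives
\begin{equation}
\sum_n|\zeta_n|\le\sqrt{\Gamma_\sigma/\Gamma_f}\, .
\label{lone}
\end{equation}
Large cancellations among the partial amplitudes of a prominent channel are thus
excluded.

This bound is the best possible if only the two widths are known. Given any
$\zeta_n$ with unit sum, take $\|T_n\|^2\propto|\zeta_n|$ and
$|f\rangle\propto\sum_n e^{-i\arg\zeta_n}|T_n\rangle$. These vectors reproduce the
$\zeta_n$ and give equality in (\ref{lone}). For two channels the allowed values of
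$\zeta_1$ fill an ellipse with foci at 0 and 1. Such regions are known in matrix
analysis as $q$-numerical ranges~\cite{tsing}.

\section{\bf The inclusive rate}

\subsection{\bf Factorization}

Our dynamical input is the NRQCD factorization formula~\cite{bbl}, as applied to
$B$ decays in~\cite{kls,bmr} and to polarized $\jpsi$ mesons in~\cite{fleming}. Up
to powers of $\Lambda_{\rm QCD}/m_{b,c}$ it states that
\begin{equation}
\Gamma(\bar B\to\jpsi X)=\sum_n\Gamma(b\to c\bar c[n]+x)\,\langle{\cal O}^{\jpsi}[n]\rangle .
\label{nrqcd}
\end{equation}
The states that matter are the colour singlet ${}^3S_1$ and the colour octets
${}^3S_1$, ${}^1S_0$ and ${}^3P_J$. They do not interfere in the sum over $X$, and
the result does not depend on the spectator quark. Formula (\ref{nrqcd}) is the
standard basis of inclusive charmonium calculations, though it has not been proved
to all orders.

We use it at leading order. We also keep the $O(\alpha_s)$ penguin contractions,
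which are comparable with $C_{3,\ldots,6}$ and cancel the leading scheme dependence
of these coefficients.

The parity projection needs no further assumption. Let ${\cal P}$ be the parity
operator, $H$ any combination of $H_u$ and $H_c$, and
$\tilde H={\cal P}H{\cal P}^{-1}$. Since $\Pi_{h\pm}=\Pi_h(1\pm{\cal P})/2$ and
${\cal P}|\bar B\rangle=-|\bar B\rangle$,
\begin{equation}
\|\Pi_{h\pm}H|\bar B\rangle\|^2=\frac12\langle\bar B|H^\dagger\Pi_hH|\bar B\rangle
\mp\frac12\langle\bar B|H^\dagger\Pi_h\tilde H|\bar B\rangle .
\label{parity}
\end{equation}
Both terms are fully inclusive in $X$. Now $H$ raises the number of left-handed
strange quarks by one, and $\tilde H$ raises the number of right-handed ones. For
$m_s=0$ both numbers are conserved in perturbation theory. The second term therefore
vanishes at leading power, and each parity receives half of the rate.

\subsection{\bf Two-body production}

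Write $J_\mu=\bar s\gamma_\mu(1-\gamma_5)b$ and
$J^a_\mu=\bar s\gamma_\mu(1-\gamma_5)T^ab$. After a Fierz transformation, the
operators which produce the states in (\ref{nrqcd}) are
\begin{equation}
\fl O_1=J_\mu\,\bar c\gamma^\mu c,\qquad
O_V=2J^a_\mu\,\bar c\gamma^\mu T^ac,\qquad
O_A=-2J^a_\mu\,\bar c\gamma^\mu\gamma_5T^ac .
\end{equation}
The operator $O_1$ creates the singlet, $O_V$ the octet ${}^3S_1$, and $O_A$ the
octets ${}^1S_0$ and ${}^3P_1$. We split the $V$ channel into $VL$ and $VT$
according to the helicity of the pair. These two do not interfere, by rotational
invariance about the direction of flight.

Call the coefficients of these operators $p_n$ in $H_u$ and $t_n$ in $H_c$. They are
\begin{eqnarray}
p_1=C_3+C_5+C_7+C_9+\frac13(C_4+C_6+C_8+C_{10}),\nonumber\\
t_1=C_2+\frac13C_1+p_1,\nonumber\\
p_A=C_4-C_6-C_8+C_{10},\qquad t_A=C_1+p_A,\label{coef}\\
p_{Vk}=C_4+C_6+C_8+C_{10}+\frac{\alpha_s}{4\pi}F^u_k,\nonumber\\
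t_{Vk}=C_1+C_4+C_6+C_8+C_{10}+\frac{\alpha_s}{4\pi}F^c_k,\qquad k=L,T.\nonumber
\end{eqnarray}
The functions $F$ are the known one-loop $b\to sg^*$ amplitudes~\cite{bss,bbns} at
gluon virtuality $M^2=m_{\jpsi}^2$. In the NDR scheme,
\begin{eqnarray}
\fl F^p_k=C_1\left[\frac23+\ell(m_p)\right]+C_3\left[\frac43+\ell(0)+\ell(m_b)\right]\nonumber\\
+(C_4+C_6)\left[3\ell(0)+\ell(m_c)+\ell(m_b)\right]-2C_{8g}^{\rm eff}d_k,\\
\fl \ell(m)=4\int_0^1du\,u(1-u)\ln\frac{m^2-u(1-u)M^2-i0}{\mu^2}.
\end{eqnarray}
As in $b\to s\ell^+\ell^-$, the dipole factors are $d_L=1$ and $d_T=1/x$, where
$x=M^2/m_b^2$. With $m_u=0$ and $m_c=M/2$,
\begin{eqnarray}
\ell(0)=\frac23\ln\frac{M^2}{\mu^2}-\frac{10}{9}-\frac{2\pi i}{3},\qquad
\ell(m_c)=\frac23\ln\frac{M^2}{4\mu^2}-\frac{16}{9},\nonumber\\
\ell(m_b)=\frac23\ln\frac{m_b^2}{\mu^2}-\frac{2x}{15}-\frac{x^2}{70}-\ldots
\end{eqnarray}

The real and the modified Hamiltonian involve the same long-distance factors. Hence
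\begin{equation}
\Gamma_\sigma=\sum_n|t_n|^2G_{n\sigma},\qquad
K_\sigma(z)=\sum_n|p_n-zt_n|^2G_{n\sigma}+K^{(4)}_\sigma,
\label{diag}
\end{equation}
with $n=1,A,VL,VT$. Here $G_{n\sigma}$ is the width into $\sigma$ through channel
$n$ for unit coefficient. It is a squared norm, so $G_{n\sigma}\ge0$. The term
$K^{(4)}_\sigma$ is discussed below.

We need not know the octet factors. Let $r_n=p_n/t_n$, and let $\rho$ be the largest
of $|r_n-z|$ for $n=A,VL,VT$. Positivity gives
\begin{equation}
\sum_{n\ne1}|p_n-zt_n|^2G_{n\sigma}\le\rho^2\sum_{n\ne1}|t_n|^2G_{n\sigma}\le\rho^2\,\Gamma_\sigma .
\label{octet}
\end{equation}
For the singlet this step would be unwise, since $t_1$ is accidentally small and
poorly known. But the singlet width is fixed by the $\jpsi$ decay constant:
\begin{equation}
\fl G_1=\frac{G_F^2|\lambda_c|^2f_\psi^2m_b^3}{16\pi}(1-x)^2(1+2x),\qquad
G_{1,L\pm}=\frac{G_1}{2(1+2x)},\qquad G_{1,T\pm}=2x\,G_{1,L\pm}.
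\label{singlet}
\end{equation}
Since $2x<1$, we may use $G_{1,L\pm}$ as an upper limit in all four sectors.

\subsection{\bf Four-body production}

The operators $Q^u_{1,2}$ also give the tree process $b\to su\bar u\,g^*$, where the
gluon turns into an octet ${}^3S_1$ pair. Its rate $K^{(4)}$ is of the same order as
the square of the up-quark loop, so it has to be included. An upper limit will be
enough.

Let $q$ be the momentum of the pair, $Q=p_b-q$, $s=Q^2$ and $\Delta=m_b-M$. In the
$b$ rest frame the three light partons share an energy of at most $\Delta$, and
$s\le\Delta^2$. We take $m_b=4.8$~GeV, so that $\Delta=1.70$~GeV.

Without the gluon, the spin sum is $256(p_b\cdot p_{\bar u})(p_u\cdot p_s)$. The
square of the diagram with emission from a given leg, summed over the three
polarizations of the pair, follows by replacing the momentum of that leg with a
vector $\tilde p$. For a massless leg, with $y=2p\cdot q/M^2$,
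\begin{equation}
\tilde p=\frac1{M^2}\left[p+\frac{2(yq-p)}{(1+y)^2}\right].
\end{equation}
The vector $(p+q)/M^2-\tilde p$ lies in the forward cone, and so does $p_b-p-q$.
Thus $\tilde p$ may be replaced by $p_b/M^2$ in an upper limit. For the $b$ leg,
\begin{equation}
\tilde p_b=\frac{k}{m_b^2-s}-\frac{6m_b^2-2Q\cdot k}{(m_b^2-s)^2}\,Q,\qquad
k=p_b+\frac{m_b^2+M^2-s}{M^2}\,q .
\end{equation}
The second term can be dropped, because
$2Q\cdot k\le(m_b^2-M^2)(2+1/x)<6m_b^2$. Using
$q\cdot p_{\bar u}\le p_b\cdot p_{\bar u}$ and $m_b^2-s>2M^2$, we then find
$\tilde p_b\cdot p_{\bar u}\le2m_b\Delta/M^2$.

Now average over the light-parton phase space at fixed $Q$. By permutation symmetry
$\langle p_i\cdot p_j\rangle=s/6$ and $\langle E_iE_j\rangle\le\Delta^2/9$ for
$i\ne j$. In units of $256\,m_b^2\Delta^2/M^2$, the squares of the diagrams with
emission from $s$, $u$, $\bar u$ and $b$ are therefore at most $1/9$, $1/9$, $1/6$
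and $\Delta/(3m_b)<1/8$. Each has the colour factor
$12(C_1^2+C_2^2+\frac23C_1C_2)<14.4$. By the triangle inequality the square of their
sum is less than $14.4\times2.05$ in these units, since
$(2/3+6^{-1/2}+8^{-1/2})^2<2.05$. The gluon supplies a further factor
$(4\pi\alpha_s/M^2)^2$.

The corresponding spin and colour sum for $O_V$ is
$64(m_b^2-M^2)(m_b^2+2M^2)/M^2$. The ratio of four-body to two-body phase space is
at most
\[
\int_0^{\Delta^2}\frac{ds}{2\pi}\,\frac{s}{256\pi^3}=\frac{\Delta^4}{1024\pi^4}.
\]
The long-distance matrix element cancels in the ratio of the two rates. If $G_V$ is
the total width through $O_V$ for unit coefficient, we obtain
\begin{equation}
\frac{K^{(4)}}{G_V}\le\frac{119\,\alpha_s^2}{64\pi^2}\,
\frac{m_b^2\Delta^6}{M^4(m_b^2-M^2)(m_b^2+2M^2)}<2.1\times10^{-3}\,\alpha_s^2 .
\label{four}
\end{equation}
By (\ref{diag}), $G_V\le\Gamma_\psi/\min_k|t_{Vk}|^2$, where
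$\Gamma_\psi=\sum_\sigma\Gamma_\sigma$. By (\ref{parity}), no sector receives more
than half of $K^{(4)}$.

\section{\bf Results and checks}

\subsection{\bf Input}

CLEO~\cite{cleo} has measured the direct $\jpsi$ branching fraction,
$(0.813\pm0.041)\%$, and the polarization parameter, $\alpha_\psi=-0.30\pm0.08$. The
longitudinal fraction is $(1-\alpha_\psi)/(3+\alpha_\psi)=0.48\pm0.04$. We use the
mean $B$ lifetime of 1.58~ps and remove the 5\% due to $b\to d$. This gives
$\Gamma_\psi=4.9\times10^{-3}\,{\rm ps}^{-1}$ and
\begin{equation}
\fl \Gamma_{L\pm}=(1.18\pm0.12)\times10^{-3}\,{\rm ps}^{-1},\qquad
\Gamma_{T\pm}=(1.27\pm0.13)\times10^{-3}\,{\rm ps}^{-1}.
\end{equation}
To cover the experimental errors we replace every $\Gamma_\sigma$ by the larger
value $\hat\Gamma=1.5\times10^{-3}\,{\rm ps}^{-1}$.

With $f_\psi=0.41$~GeV and $|\lambda_c|=0.041$, equation (\ref{singlet}) gives
$G_1=0.080\,{\rm ps}^{-1}$ and $G_{1,L\pm}=14.6\,\hat\Gamma$. At all scales used
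below $|t_{Vk}|>0.95$, so (\ref{four}) gives
$K^{(4)}_\sigma<0.004\,\alpha_s^2\hat\Gamma$. Inserting these values and
(\ref{octet}) into (\ref{basic}), we arrive at our main result:
\begin{equation}
\fl |r_f-z|\le R\,N_f,\qquad N_f=\sqrt{\hat\Gamma/\Gamma_f},\qquad
R^2=\rho^2+14.6\,|p_1-zt_1|^2+0.004\,\alpha_s^2 .
\label{master}
\end{equation}
The final state enters only through its measured width.

We choose $z=(r_A+r_{VL})/2$. Table~\ref{tab:coef} gives the steps from the Wilson
coefficients to $z$ and $R$ at three renormalization scales. The disc obtained at
$\mu=2.1$~GeV contains the other two, and we quote it as the full range.

\begin{table}
\caption{\label{tab:coef}Next-to-leading-order NDR coefficients and leading-order
$C_{8g}^{\rm eff}$ from~\cite{bbns}, with $\alpha=1/129$, and the quantities derived
from them. $R$ is rounded upwards.}
\begin{center}
\small
\begin{tabular}{|l|c|c|c|}\hline
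$\mu$ (GeV) & 2.1 & 4.2 & 8.4\\ \hline\hline
$\alpha_s$ & 0.286 & 0.224 & 0.186\\
$C_1,\ C_2$ & $1.137,\ -0.295$ & $1.081,\ -0.190$ & $1.045,\ -0.113$\\
$C_3,\ C_4$ & $0.021,\ -0.051$ & $0.014,\ -0.036$ & $0.009,\ -0.025$\\
$C_5,\ C_6$ & $0.010,\ -0.065$ & $0.009,\ -0.042$ & $0.007,\ -0.027$\\
$C_7/\alpha,\ C_8/\alpha$ & $-0.024,\ 0.096$ & $-0.011,\ 0.060$ & $0.011,\ 0.039$\\
$C_9/\alpha,\ C_{10}/\alpha$ & $-1.325,\ 0.331$ & $-1.254,\ 0.223$ & $-1.195,\ 0.144$\\
$C_{8g}^{\rm eff}$ & $-0.169$ & $-0.151$ & $-0.136$\\ \hline
$F^u_L$ & $0.80-1.70i$ & $-0.03-1.80i$ & $-0.97-1.88i$\\
$F^c_L$ & $-1.01+0.69i$ & $-1.75+0.46i$ & $-2.63+0.31i$\\
$r_{VL}$ & $-0.095-0.037i$ & $-0.079-0.032i$ & $-0.068-0.029i$\\
$r_{VT}$ & $-0.083-0.037i$ & $-0.070-0.032i$ & $-0.062-0.029i$\\
$r_A$ & $0.014$ & $0.007$ & $0.003$\\
$p_1,\ t_1$ & $-0.0170,\ 0.067$ & $-0.0121,\ 0.158$ & $-0.0100,\ 0.225$\\ \hline
$z$ & $-0.041-0.019i$ & $-0.036-0.016i$ & $-0.033-0.014i$\\
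$\rho$ & 0.057 & 0.046 & 0.038\\
$|p_1-zt_1|$ & 0.0144 & 0.0069 & 0.0042\\
$R$ & 0.082 & 0.055 & 0.044\\ \hline
\end{tabular}
\end{center}
\end{table}

For the exclusive widths we use rounded world averages~\cite{pdg}:
\begin{itemize}
\item ${\rm Br}(B_d\to\jpsi K^0)=8.9\times10^{-4}$, with $\tau_{B_d}=1.517$~ps;
\item ${\rm Br}(B_d\to\jpsi K^{*0})=1.27\times10^{-3}$, with
$(0,\parallel,\perp)$ fractions $(0.57,0.22,0.21)$;
\item ${\rm Br}(B_s\to\jpsi\phi)=1.0\times10^{-3}$, with fractions
$(0.52,0.235,0.245)$ at $t=0$. To convert this time-integrated branching ratio into
a width we use 1.43~ps for the CP-even and 1.62~ps for the CP-odd component.
\end{itemize}

\subsection{\bf The phase shifts}

Table~\ref{tab:res} shows the ranges that follow from (\ref{shift}) and
(\ref{master}). Each lies inside the corresponding FNW range. The full ranges are
shorter by factors of 1.8 to 2.7, and those at the central scale by factors of 2.7
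to 4. They include the electroweak penguins, which are neglected in~\cite{fnw} but
make up the larger part of $p_1$.

\begin{table}
\caption{\label{tab:res}Allowed ranges of $\Delta\phi_f$ in mrad. They are bounds
within the approximations of Section 4, not confidence intervals. Widths are in
units of $10^{-4}\,{\rm ps}^{-1}$.}
\begin{center}
\small
\begin{tabular}{|l|c|c|c|c|c|}\hline
Mode & $\Gamma_f$ & $N_f$ & $\mu=4.2$ GeV & Full range & FNW~\cite{fnw}\\ \hline\hline
$B_d\to\jpsi K^0$ & 5.87 & 1.60 & $[-4.7,\ 2.0]$ & $[-6.5,\ 3.4]$ & $\pm11.9$\\ \hline
$B_d\to(\jpsi K^*)_0$ & 4.77 & 1.77 & $[-5.1,\ 2.3]$ & $[-7.1,\ 4.0]$ & $\pm14.8$\\
$B_d\to(\jpsi K^*)_\parallel$ & 1.84 & 2.86 & $[-7.3,\ 4.6]$ & $[-10.5,\ 7.4]$ & $\pm19.7$\\
$B_d\to(\jpsi K^*)_\perp$ & 1.76 & 2.92 & $[-7.5,\ 4.7]$ & $[-10.7,\ 7.5]$ & $\pm16.2$\\ \hline
$B_s\to(\jpsi\phi)_0$ & 3.52 & 2.06 & $[-5.7,\ 2.9]$ & $[-8.0,\ 4.9]$ & $\pm16.9$\\
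$B_s\to(\jpsi\phi)_\parallel$ & 1.59 & 3.07 & $[-7.8,\ 5.0]$ & $[-11.1,\ 8.0]$ & $\pm21.3$\\
$B_s\to(\jpsi\phi)_\perp$ & 1.66 & 3.01 & $[-7.7,\ 4.9]$ & $[-10.9,\ 7.8]$ & $\pm17.3$\\ \hline
\end{tabular}
\end{center}
\end{table}

Let $S$ be the coefficient of $\sin\Delta mt$ in (\ref{asym}) for
$B_d\to\jpsi K_S$. With $\cos2\beta=0.70$ the full range gives
\begin{equation}
-0.0046\le S-\sin2\beta\le0.0024,\qquad -0.0043\le C\le0.0057 .
\end{equation}
The previous limits were $|S-\sin2\beta|\le0.0086$ and $|C|\le0.0133$.

\subsection{\bf Checks}

\paragraph{\bf A direct comparison with FNW}
The gain can be verified without Table~\ref{tab:coef}. FNW write the $\jpsi K_S$
amplitude, in units of its measured value, as $0.47v_0+7.8(v_8-a_8)=1$. Here $v_0$,
$v_8$ and $a_8$ are the normalized singlet, octet-vector and octet-axial matrix
elements. Their result for the ratio is
\begin{equation}
r_f=0.01-0.02\,v_0-(0.71+0.33i)\,v_8 ,
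\label{fnw}
\end{equation}
and they assume $|v_0|=1\pm0.15$ and $|v_8|,|a_8|\le1/3$. Apply (\ref{lone}) to two
channels, the octet vector and the rest. Then $\zeta=7.8v_8$ obeys
$|\zeta|+|1-\zeta|\le1.60$. This is an ellipse with centre $1/2$ and semi-axes 0.80
and 0.62, so that
\begin{equation}
|v_8|\le0.17 .
\end{equation}
The assumed range is thus replaced by a derived one of half the radius. Over the
ellipse, (\ref{fnw}) gives $\re r_f=-0.036\pm0.100$, or
$-5.2\le\Delta\phi_f\le2.5$~mrad. This lies between our central and full ranges.

\paragraph{\bf The singlet coefficient}
Gluon corrections change $t_1$ by an amount of order itself. The improved singlet
rate of~\cite{bmr} corresponds to an effective $|t_1|\le0.08$. Let $t_1$ be any
complex number of this size at $\mu=4.2$~GeV. Then $|p_1-zt_1|\le0.0153$ and
$R\le0.076$, and the disc stays inside the full range.

\paragraph{\bf The division into sectors}
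One may prefer to trust factorization only for the total rate. We then apply
(\ref{basic}) to the sum of all four sectors, and raise $\Gamma_\psi$ by two standard
deviations to $5.4\times10^{-3}\,{\rm ps}^{-1}$. The full range for $\jpsi K_S$
becomes $[-10.9,\,7.8]$~mrad. Most of the numerical gain is lost, but the range
remains inside that of FNW and needs no $1/N_c$ counting.

\paragraph{\bf Higher orders}
We have not calculated the remaining $O(\alpha_s)$ terms, photon loops, relativistic
corrections or power corrections. The last include terms of order $m_s/m_b$ and
$W$ exchange with the $B_s$ spectator. Scale variation probes only the first kind. If
all of them together raise $K_\sigma$ by a factor $\kappa$ above our upper limit, the
radius in (\ref{master}) grows by $\sqrt\kappa$. The $\jpsi K_S$ range stays inside
that of FNW up to $\kappa\simeq4$, and all seven ranges do so up to
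$\kappa\simeq2.5$. For comparison, Ref.~\cite{bmr} finds radiative corrections of
20--50\% to the octet rates and estimates 25\% for the relativistic ones. Moreover,
a correction which merely rescales an octet factor $G_{n\sigma}$ drops out of
(\ref{octet}).

\subsection{\bf Comparison with the control modes}

A global $SU(3)$ fit~\cite{dfm} converts the measured phase
$(45.12\pm0.94)^\circ$ into $\phi_d=(45.6^{+1.1}_{-1.0})^\circ$. This corresponds to a
shift of about $-8$~mrad, with an error of similar size. From the same measured phase
we obtain
\begin{equation}
\phi_d=45.21^\circ\pm0.94^\circ\,({\rm exp.})\pm0.29^\circ\,({\rm penguin}),
\end{equation}
where the second error is the full range.

For $B_s\to\jpsi\phi$ the LHCb value $5.0\pm4.6$~mrad~\cite{lhcb} is compatible with
Table~\ref{tab:res}. Its 95\% interval is about 18~mrad long before $SU(3)$ breaking
is allowed for. Our full range is 13~mrad long for the dominant longitudinal
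amplitude. For the transverse amplitudes it is 19~mrad long, so there the advantage
over the control mode is only the independence from $SU(3)$.

\section{\bf Future prospects}

The method can be tested where the penguin is not Cabibbo suppressed. For $b\to d$
transitions $\hat\Gamma$ is multiplied by $|V_{cd}/V_{cs}|^2=0.053$, and the factor
0.038 in (\ref{shift}) becomes $-0.71$. With
${\rm Br}(B_s\to\jpsi K_S)=1.9\times10^{-5}$ one has
$\Gamma_f=2.35\times10^{-5}\,{\rm ps}^{-1}$ and $N_f=1.84$. To first order in $r_f$
the phase shift in this decay must then lie between $-0.08$ and $+0.14$~rad. Its
time-dependent asymmetry is being measured~\cite{cms}. A value well outside this
range would signal either large corrections to (\ref{diag}) or new physics.

The largest visible uncertainty in Table~\ref{tab:res} is the scale dependence.
Reducing it requires the extension of the inclusive calculation of~\cite{bmr} to the
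penguin operators. That is a purely perturbative problem.

\section{\bf Conclusions}

The penguin-to-tree ratio of an exclusive charmonium decay lies in a disc whose
radius is fixed by its partial width and by one inclusive rate. This statement is
exact. At leading order in NRQCD factorization the inclusive rate is bounded by
Wilson coefficients, the $\jpsi$ decay constant and the measured $\jpsi$ yield. At
that accuracy the penguin changes $\sin2\beta$ by between $-0.65\%$ and $+0.35\%$,
which is comparable with the width-difference effect identified in~\cite{durham}.
The allowed shifts in $\jpsi K_S$, $\jpsi K^*$ and $\jpsi\phi$ are about half as wide
as the best previous QCD bounds, and they no longer depend on an assumed size for
the exclusive colour-octet matrix elements.

\section*{\bf References}

\end{document}
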